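\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\YB}{{\scriptscriptstyle\rm YB}}
\newcommand{\ind}[2]{{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}}

\title{Yang-Baxter deformations of racks via idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

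\begin{document}

\begin{abstract}
A rack $Q$ defines a Yang-Baxter operator $c_Q\colon x\otimes y\mapsto y\otimes x^y$. Eisermann proved that its deformations over a complete ring are gauge equivalent to quasi-diagonal ones, by retracting the Yang-Baxter cochain complex onto its quasi-diagonal subcomplex. We give short and independent proofs of both results. The first uses no cohomology: the gauge transformation is an explicit product of commuting idempotents, which are read off from the deformed operator. The second uses a single contraction in place of a tower of retractions. Our proofs cover all finite racks and, after completion, all finitely generated ones. For arbitrary infinite racks we show that the original statements need a correction, which we supply.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Motivation and background}

Among the set-theoretic solutions of the Yang-Baxter equation, whose study was proposed by Drinfel'd \cite{Drinfeld}, those coming from racks are closest to groups and to classical knot theory; see Brieskorn \cite{Brieskorn}. Freyd and Yetter \cite{FreydYetter} asked how such a solution can be deformed as a linear operator. Deformations that only rescale its matrix entries are governed by rack cohomology, and they lead to the state-sum invariants of Carter et al.\ \cite{CJKLS}.

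Arbitrary deformations were treated by Eisermann in two articles. The first \cite{E05} introduces Yang-Baxter cohomology and proceeds by averaging, under the assumption that the order of the inner automorphism group is invertible. The second \cite{E08} removes this assumption. It constructs a tower of homotopy retractions by a case-by-case calculation, separates a cocycle from the deformation at each order, and composes the resulting gauge transformations. To our knowledge this is the only earlier proof of the two theorems below. References to \cite{E08} are to its arXiv version of 2008.

\subsection{Yang-Baxter deformations}

\begin{notation}
We fix a commutative ring $\A$ with unit, an ideal $\m\subset\A$, and a rack $Q$ with operation $(x,y)\mapsto x^y$. The free module $V=\A Q$ carries the operator $c_Q\colon x\otimes y\mapsto y\otimes x^y$. Elements $x,y\in Q$ are \emph{behaviourally equivalent}, written $x\sim y$, if $a^x=a^y$ for all $a\in Q$. A matrix $f\ind{x_1,\dots,x_n}{y_1,\dots,y_n}$ is \emph{quasi-diagonal} if its non-zero entries satisfy $x_i\sim y_i$ for every $i$. A deformation $c$ of $c_Q$ is called quasi-diagonal if $c_Q^{-1}c$ is.

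We call $Q$ \emph{finitely separated} if each $x\in Q$ admits a finite set $S_x\subset Q$ such that $y\sim x$ as soon as $a^y=a^x$ for all $a\in S_x$. For a finite rack take $S_x=Q$, and for a finitely generated rack take a generating set. Racks with finitely many behavioural classes also qualify.
\end{notation}

\begin{theorem}\label{thm:Deformation}
Let $\A$ be complete with respect to $\m$. For every finite rack $Q$, each Yang-Baxter deformation of $c_Q$ over $(\A,\m)$ is gauge equivalent to a quasi-diagonal one. The same holds for every finitely separated rack, with gauge transformations acting on the $\m$-adic completion of $\A Q$.
\end{theorem}

The proof comes down to a formula. Write the deformation as $c(a\otimes v)=\sum_b L_{ab}(v)\otimes b$. Modulo $\m$, each operator $L_{ab}$ is a projection, and this projection lifts to a unique idempotent $e_{ab}$ commuting with $L_{ab}$. The braid relation forces $e_{ab}$ to commute with \emph{all} the $L_{pq}$, and the required gauge transformation is
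\begin{equation}\label{eq:Gauge}
\alpha(x)=\Bigl(\prod_{a\in S_x}e_{a,a^x}\Bigr)(x)\qquad(x\in Q).
\end{equation}
The operators $L_{ab}$ and their quadratic relations are those of the FRT construction \cite{FRT}. Lifting idempotents, and central idempotents in particular, is a standard tool of ring theory \cite[\S\S21--22]{Lam}. We prove what we need of both.

\subsection{Yang-Baxter cohomology}

The cochains of the Yang-Baxter complex $C^*_\YB$ are the linear maps $V^{\otimes n}\to\m V^{\otimes n}$, that is, the matrices with entries in $\m$ whose columns have finite support. The coboundary extends to the complex $\bar C^*_\YB$ of all matrices with entries in $\m$. For finite racks the two complexes coincide.

\begin{theorem}\label{thm:Cohomology}
For every rack $Q$ and every pair $(\A,\m)$, the quasi-diagonal subcomplex of $\bar C^*_\YB$ is a homotopy retract. If $Q$ is finitely separated, so is the quasi-diagonal subcomplex of $C^*_\YB$. In each case the inclusion induces an isomorphism in cohomology, and the retraction can be taken to erase all entries off the quasi-diagonal.
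\end{theorem}

Here we keep one idea of Eisermann \cite[\S5.2]{E08}, the insertion of a suitable pair of rack elements next to an inequivalent pair. Related concatenation operations occur in Lebed's braided homology \cite{Lebed}. We insert only once, in front of the last inequivalent pair. The error terms are then nilpotent and, as usual in homological perturbation, need not be calculated.

\begin{remark}[infinite racks]
In \cite{E08} both theorems are stated for arbitrary racks, using $C^*_\YB$ and the uncompleted module $\A Q$. In that generality they are false. Example~\ref{exm:Separation} refutes both for a quandle that is not finitely separated, and Example~\ref{exm:Completion} shows that the completion in Theorem~\ref{thm:Deformation} cannot be omitted. Neither issue affects finite racks. For an arbitrary rack, Proposition~\ref{prop:Criterion} determines exactly which gauge transformations make a given deformation quasi-diagonal.
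\end{remark}

\subsection{How this article is organized}

Section~\ref{sec:Definitions} fixes the definitions. Theorem~\ref{thm:Cohomology} is proved in Section~\ref{sec:Contraction} and Theorem~\ref{thm:Deformation} in Section~\ref{sec:Idempotents}; either can be read without the other. Section~\ref{sec:Examples} contains the two counterexamples and Section~\ref{sec:Questions} two questions.

\section{Racks, deformations, and cochains}\label{sec:Definitions}

\subsection{Racks}

In a \emph{rack} each map $\rho(y)\colon x\mapsto x^y$ is a bijection, and
\begin{equation}\label{eq:Rack}
(a^x)^y=(a^y)^{x^y}.
\end{equation}
The maps $\rho(y)$ generate the group $\Inn(Q)$, which acts on the right. Thus \eqref{eq:Rack} reads $\rho(x^y)=\rho(y)^{-1}\rho(x)\rho(y)$.

For $g\in\Inn(Q)$ let $V_g\subset V$ be spanned by the elements $x$ with $\rho(x)=g$. Then $V=\bigoplus_gV_g$, and a linear map is quasi-diagonal precisely when it preserves every $V_{g_1}\otimes\dots\otimes V_{g_n}$. The operator $c_Q$ maps $V_g\otimes V_h$ isomorphically onto $V_h\otimes V_{h^{-1}gh}$.

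Both proofs use the product rack $X=Q\times Q$, with $(a,b)^{(x,y)}=(a^x,b^y)$.

\subsection{Deformations}

Congruences between linear maps are understood entrywise. A \emph{Yang-Baxter deformation} of $c_Q$ is an automorphism $c\equiv c_Q\bmod\m$ of $V\otimes V$ such that
\[
c_1c_2c_1=c_2c_1c_2,\qquad\text{where } c_1=c\otimes\id,\quad c_2=\id\otimes c .
\]
A \emph{gauge transformation} is an automorphism $\alpha\equiv\id\bmod\m$ of $V$. It takes $c$ to the \emph{equivalent} deformation $c^\alpha=(\alpha\otimes\alpha)^{-1}c\,(\alpha\otimes\alpha)$.

Suppose that $\A$ is complete, meaning $\A=\varprojlim\A/\m^j$. A linear map on the \emph{completion} of $\A Q^n$ is a compatible family of linear maps on the modules $(\A/\m^j)Q^n$. Equivalently, it is a matrix over $\A$ whose columns have finite support modulo each $\m^j$. If $Q$ is finite or $\m$ is nilpotent, completion changes nothing.

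\subsection{Cochains}

Let $f\ind{x_1,\dots,x_n}{y_1,\dots,y_n}$ denote the coefficient of $y_1\otimes\dots\otimes y_n$ in $f(x_1\otimes\dots\otimes x_n)$. We regard it as the value of $f$ on the word $z_1\cdots z_n$ with letters $z_i=(x_i,y_i)\in X$, and we call $(x_1,\dots,x_n)$ the \emph{source} of this word. If $K_n$ is the free abelian group on the words of length $n$, then $\bar C^n_\YB=\Hom(K_n,\m)$. The submodule $C^n_\YB$ consists of the cochains that are non-zero on only finitely many words of any given source.

Put $\delta(x,y)=1$ if $x=y$, and $\delta(x,y)=0$ otherwise. In matrix form the Yang-Baxter coboundary of \cite{E05} is $df=f\circ\partial$, where $\partial=\sum_{i=0}^n(-1)^i\partial_i\colon K_{n+1}\to K_n$ and
\begin{align}\label{eq:Boundary}
\partial_i(z_0\cdots z_n)={}&\delta\bigl(z_i^{z_{i+1}\cdots z_n}\bigr)\;z_0\cdots z_{i-1}\,z_{i+1}\cdots z_n\\
&-\delta(z_i)\;z_0^{z_i}\cdots z_{i-1}^{z_i}\,z_{i+1}\cdots z_n .\notag
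\end{align}
We take from \cite{E05} that $(C^*_\YB,d)$ is a complex. Applied to indicator functions of words, with $\A=\m=\Z$, this says that $\partial\partial=0$.

\section{Contracting the complement of the quasi-diagonal}\label{sec:Contraction}

Call a letter $(x,y)$ \emph{good} if $x\sim y$ and \emph{bad} otherwise. A good letter acts on both coordinates of $X$ by the same automorphism of $Q$. It therefore preserves $\delta$, goodness, and badness. Letters with $\delta=1$ are good.

A word is good if all its letters are, and bad otherwise. Every bad word factors uniquely as $W=u\,z\,t$, where $z$ is a bad letter and $t$ is a good word, the \emph{tail} of $W$. We write $p$ for the length of $u$, so that $z$ has index $p$.

\begin{lemma}\label{lem:Faces}
For a bad word $W=u\,z\,t$, the chain $\partial_iW$ is a combination of words $u'z\,t$ if $i<p$, is zero if $i=p$, and is a combination of bad words with shorter tails if $i>p$. Moreover $K=K^{\rm good}\oplus K^{\rm bad}$ as complexes.
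\end{lemma}

\begin{proof}
For $i<p$ formula \eqref{eq:Boundary} only alters $u$. For $i=p$ its coefficients are $\delta(z^t)=\delta(z)=0$. For $i>p$ it deletes a letter of the tail, and the action of this letter keeps good letters good and bad letters bad. For the same reason the faces of a good word are good.
\end{proof}

For each bad letter $z=(x,y)$ choose $a\in Q$ with $a^x\ne a^y$, taking $a\in S_x$ if $Q$ is finitely separated. Define $b$ by $b^y=a^x$. Then $b\ne a$, so the letter $w=w(z)=(a,b)$ satisfies
\[
\delta(w)=0,\qquad\delta(w^z)=1 .
\]
We define $s\colon K^{\rm bad}_n\to K^{\rm bad}_{n+1}$ by $s(u\,z\,t)=(-1)^p\,u\,w\,z\,t$. This map does not change the tail.

\begin{lemma}\label{lem:Homotopy}
The chain map $\nu=\id-(\partial s+s\partial)$ sends each bad word to a combination of bad words with shorter tails.
\end{lemma}

\begin{proof}
Let $W=u\,z\,t$. For every letter $v$ we have $v^{wz}=(v^z)^{w^z}$ by \eqref{eq:Rack}, and $w^z$ is good. Hence $\delta(v^{wzt})=\delta(v^{zt})$. Inserting $w$ thus leaves the coefficients of $\partial_i$ unchanged for $i<p$, so that $\partial_isW=-s\partial_iW$ for these indices. Next, $\delta(w^{zt})=1$ and $\delta(w)=0$ give $(-1)^p\partial_psW=W$. By Lemma~\ref{lem:Faces}, all remaining terms of $\partial sW+s\partial W$ vanish or have shorter tails.
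\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cohomology}]
On $K^{\rm bad}_n$ we have $\nu^n=0$. So $\id-\nu$ is a chain automorphism of $K^{\rm bad}$, and $H=s\,(\id+\nu+\nu^2+\cdots)$ satisfies $\partial H+H\partial=\id$ there. Extend $s$ and $H$ by zero to $K^{\rm good}$, and let $r$ be the projection onto $K^{\rm good}$. Then
\[
\partial H+H\partial=\id-r\qquad\text{on }K .
\]
Applying $\Hom(-,\m)$ proves the theorem for $\bar C^*_\YB$.

Now let $Q$ be finitely separated. In each degree $H$ is a finite sum of composites of $\partial$, $r$ and $s$, so it suffices to see that $f\circ s\in C^*_\YB$ whenever $f\in C^*_\YB$. If $W$ has source $(x_1,\dots,x_n)$, then the source of $sW$ arises by inserting an element of some $S_{x_i}$ in front of $x_i$. This leaves finitely many possible sources, hence finitely many words $\pm sW$ on which $f$ is non-zero. Each of them determines $W$.
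\end{proof}

\section{From idempotents to quasi-diagonal deformations}\label{sec:Idempotents}

Until the last paragraph of the proof of Theorem~\ref{thm:Deformation} we assume that $\m^N=0$ for some $N\ge1$. An endomorphism congruent to $0$ modulo $\m$ is then nilpotent, and one congruent to $\id$ is invertible. Let $Q$ be any rack and let $c$ be a Yang-Baxter deformation of $c_Q$. For $(a,b)\in X$ define $L_{ab}\colon V\to V$ by
\[
c(a\otimes v)=\sum_{b\in Q}L_{ab}(v)\otimes b .
\]
Then $L_{ab}\equiv P_{ab}\bmod\m$, where $P_{ab}$ is the projection of $V=\bigoplus_g V_g$ onto the summands with $a^g=b$. All sums of operators below are finite on each vector.

\subsection{Two readings of the braid relation}

\begin{lemma}\label{lem:Relations}
\textup{(1)} For all $z,w\in X$, the operator $L_wL_{z^w}-L_zL_w$ is a linear combination of products $L_{z'}L_{z''}$ with coefficients in $\m$.

\textup{(2)} The operator $c$ commutes with $M_{ab}=\sum_pL_{ap}\otimes L_{pb}$ for all $a,b\in Q$.
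\end{lemma}

\begin{proof}
(1) Let $z=(a,b)$ and $w=(p,q)$. By definition,
\[
c_1c_2(x\otimes y\otimes v)=\sum_{x',y'}L_{xx'}L_{yy'}(v)\otimes x'\otimes y' .
\]
Apply $(c_1c_2)c_1=c_2(c_1c_2)$ to $a\otimes p\otimes v$ and extract the coefficient of $q\otimes b^q$ in the last two factors:
\[
\sum_{x,y}c\ind{a,\,p}{x,\,y}\,L_{xq}L_{y,b^q}=\sum_{x,y}c\ind{x,\,y}{q,\,b^q}\,L_{ax}L_{py}.
\]
Since $c\equiv c_Q$, all coefficients lie in $\m$ except for two, which lie in $1+\m$. These belong to $(x,y)=(p,a^p)$ on the left and to $(x,y)=(b,q)$ on the right.

(2) We have $c_2c_1(a\otimes v\otimes v')=\sum_bM_{ab}(v\otimes v')\otimes b$. The claim is therefore the relation $c_1(c_2c_1)=(c_2c_1)c_2$.
\end{proof}

\subsection{Commuting idempotents}

For $w\in X$ we set
\[
e_w=L_w^N\,\bigl(L_w^N+(\id-L_w)^N\bigr)^{-1}.
\]
The bracket is congruent to $\id$, so $e_w$ is well defined and $e_w\equiv P_w\bmod\m$. It is idempotent because $L_w^N(\id-L_w)^N=0$, and it commutes with everything that commutes with $L_w$.

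Two commuting idempotents $e\equiv e'\bmod\m$ are equal, because their difference is nilpotent and satisfies $(e-e')^3=e-e'$. In particular $e_w$ is the \emph{only} idempotent that is congruent to $P_w$ and commutes with $L_w$.

\begin{lemma}\label{lem:Central}
Each $e_w$ commutes with every $L_z$, and hence with every $e_z$.
\end{lemma}

\begin{proof}
Fix $e=e_w$ and put $D_z=eL_z-L_ze$. Since $e^2=e$, we have
\[
eD_ze=0\qquad\text{and}\qquad D_z=eD_z+D_ze .
\]
Suppose that $D_z\equiv0\bmod\m^j$ for all $z$, as is the case for $j=0$. Then $e$ commutes modulo $\m^j$ with all products $L_{z'}L_{z''}$. Taking the commutator of $e$ with the relation of Lemma~\ref{lem:Relations}(1) gives $L_wD_{z^w}\equiv D_zL_w\bmod\m^{j+1}$. As $L_w\equiv e\bmod\m$, this means
\[
eD_{z^w}\equiv D_ze\mod\m^{j+1}.
\]
Multiplication by $e$ on the left fixes the left side and kills the right side, so both sides vanish modulo $\m^{j+1}$. The map $z\mapsto z^w$ permutes $X$, whence $D_z=eD_z+D_ze\equiv0\bmod\m^{j+1}$ for all $z$. By induction $D_z=0$.
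\end{proof}

\subsection{The gauge transformation}

\begin{proposition}\label{prop:Criterion}
Let $\alpha$ be a gauge transformation. Then $c^\alpha$ is quasi-diagonal if and only if $e_w\alpha=\alpha P_w$ for all $w\in X$.
\end{proposition}

\begin{proof}
By the definition of the $L_z$, they all preserve each submodule $\alpha V_h$ if and only if
\begin{equation}\label{eq:Half}
c^\alpha(V\otimes V_h)\subset V_h\otimes V\qquad\text{for all }h\in\Inn(Q).
\end{equation}
If $c^\alpha$ is quasi-diagonal, then \eqref{eq:Half} holds. The idempotent $\alpha P_w\alpha^{-1}$ thus commutes with $L_w$, and it equals $e_w$ by uniqueness.

Conversely, let $e_w=\alpha P_w\alpha^{-1}$ for all $w$. Then $\alpha V_h$ is the common fixed space of the idempotents $e_{a,a^h}$ with $a\in Q$, so Lemma~\ref{lem:Central} yields \eqref{eq:Half}. Replacing $c$ by $c^\alpha$, we may assume that all $L_z$ preserve all $V_h$. The operator $M_{ab}$ then preserves $V_g\otimes V_h$. On this summand it is congruent to $\id$ if $a^{gh}=b$, and to $0$ otherwise.

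By \eqref{eq:Half}, the only possible non-zero blocks of $c$ are maps $B\colon V_g\otimes V_h\to V_h\otimes V_k$. Suppose that $gh\ne hk$, and choose $a$ with $b:=a^{gh}\ne a^{hk}$. Then $M_{ab}$ is invertible on the domain of $B$ and nilpotent on its target. Since $BM_{ab}=M_{ab}B$ by Lemma~\ref{lem:Relations}(2), we get $B=0$. Thus $c$ maps $V_g\otimes V_h$ into $V_h\otimes V_{h^{-1}gh}$, which says that $c_Q^{-1}c$ is quasi-diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Deformation}]
For $x\in Q$ put $E_x=\prod_{a\in S_x}e_{a,a^x}$. By Lemma~\ref{lem:Central} this is an idempotent commuting with all $e_{ab}$. By the choice of $S_x$ it is congruent to the projection onto $V_{\rho(x)}$. So $\alpha(x)=E_x(x)$ defines a gauge transformation, namely \eqref{eq:Gauge}. The idempotent $e_{ab}E_x$ is congruent to $E_x$ if $a^x=b$, and to $0$ otherwise. Commuting congruent idempotents being equal, both congruences are equalities. Hence $e_{ab}\alpha(x)=\alpha P_{ab}(x)$, and $c^\alpha$ is quasi-diagonal by Proposition~\ref{prop:Criterion}.

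If $\A$ is complete, apply this construction over each ring $\A/\m^j$. By their uniqueness the idempotents $e_w$ are compatible as $j$ varies, and hence so are the maps $\alpha$ and their inverses. The limit is a gauge transformation of the completion. It makes $c$ quasi-diagonal modulo every $\m^j$, and therefore over $\A$.
\end{proof}

\begin{remark}
The proposition also gives a uniqueness statement. If $c$ is already quasi-diagonal, then $e_w=P_w$, so $c^\alpha$ is quasi-diagonal only if $\alpha$ commutes with all $P_w$. Every gauge equivalence between quasi-diagonal deformations is thus itself quasi-diagonal.
\end{remark}

\section{Examples with infinite racks}\label{sec:Examples}

The following examples are not needed for the proofs. They show why the hypotheses on infinite racks are there. In both, $\Inn(Q)$ is abelian and only moves elements that act trivially, which makes the rack axioms evident.

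\begin{example}[failure without finite separation]\label{exm:Separation}
Let $Q=\{o\}\cup\{a_n,b_n,y_n\mid n\in\N\}$, where $y_n$ acts by the transposition $(a_n\,b_n)$ and all other elements act trivially. Let $\A=\Q[\hbar]/(\hbar^2)$ and $\m=(\hbar)$. For a $1$-cochain $\gamma$, formula \eqref{eq:Boundary} reads
\begin{equation}\label{eq:DegreeOne}
(d\gamma)(z_0z_1)=\gamma(z_1)\bigl(\delta(z_0^{z_1})-\delta(z_0)\bigr)-\delta(z_1)\bigl(\gamma(z_0)-\gamma(z_0^{z_1})\bigr).
\end{equation}
Let $\gamma_0\in\bar C^1_\YB$ take the value $\hbar$ on every letter $(o,y_n)$ and vanish elsewhere. Since $\Inn(Q)$ fixes $o$ and the $y_n$, the cocycle $f=d\gamma_0$ is given by
\[
f(p\otimes o)=\hbar\sum_n\,(p^{y_n}-p)\otimes y_n,\qquad f(p\otimes q)=0\quad\text{for }q\ne o .
\]
Each $p$ is moved by at most one $y_n$, so $f\in C^2_\YB$.

Suppose that $f-d\gamma$ is quasi-diagonal. Evaluating \eqref{eq:DegreeOne} at $z_0=(a_n,a_n)$ and $z_1=(o,y_n)$ gives $\gamma(o,y_n)=\hbar$ for every $n$, so $\gamma\notin C^1_\YB$. The class of $f$ in $H^2(C^*_\YB)$ therefore has no quasi-diagonal representative.

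Because $\m^2=0$, the condition $df=0$ is the braid relation for $c=c_Q(\id+f)$, and the gauge transformation $\id+\gamma$ takes $c$ to $c_Q(\id+f-d\gamma)$; see \cite{E05}. So $c$ is not equivalent to any quasi-diagonal deformation.
\end{example}

\begin{example}[failure without completion]\label{exm:Completion}
Let $Q=\{a,b\}\cup\{x_n,y_n\mid n\in\N\}$, where each $y_n$ acts by $(a\,b)$ and all other elements act trivially. There are two behavioural classes, so $Q$ is finitely separated. Let $\A=\Q[\![\hbar]\!]$ and $\m=(\hbar)$. Identify the span $Y$ of the $x_n$ and $y_n$ with $\A[t]^2$ by $x_n=(t^n,0)$ and $y_n=(0,t^n)$. Let $T$ fix $a$ and $b$ and act on $Y$ by the matrix
\[
\begin{pmatrix}1&\hbar\\ \hbar t&\hbar^2t-1\end{pmatrix},
\]
whose determinant is $-1$. Let $\pi$ be the projection onto $\A(a-b)$ along $\A(a+b)\oplus Y$, and put $R=(\id-\pi)\otimes\id+\pi\otimes T$. Since $\pi$ and $T$ commute, so do $R_{12}$, $R_{13}$ and $R_{23}$. Thus $R$ followed by the flip of the two factors is a Yang-Baxter operator $c$ on $V\otimes V$. It satisfies $c\equiv c_Q\bmod\m$ and $L_{ab}=\frac12(\id-T)$.

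Let $\lambda\in\Q[t][\![\hbar]\!]$ be the square root of $4+\hbar^4t^2$ with constant term $2$. On $Y$ we have $(2T-\hbar^2t)^2=\lambda^2$ by the Cayley--Hamilton theorem. Modulo each $\m^j$, uniqueness therefore gives
\[
e_{ab}|_Y=\tfrac12\bigl(\id-\lambda^{-1}(2T-\hbar^2t)\bigr).
\]
Suppose that a gauge transformation $\alpha$ of the uncompleted module $V$ made $c$ quasi-diagonal. By Proposition~\ref{prop:Criterion}, the endomorphism $\alpha P_{ab}\alpha^{-1}$ of $V$ would agree with $e_{ab}$ modulo every $\m^j$. It would then send $y_0$ to a vector with first component $-\hbar\lambda^{-1}$. This series involves infinitely many powers of $t$, so it does not lie in $\A[t]$, a contradiction.
\end{example}

\section{Open questions}\label{sec:Questions}

Finite separation is sufficient for both theorems and cannot simply be dropped, but we have not shown it to be necessary for each individual rack.

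\begin{question}
For which infinite racks is the quasi-diagonal subcomplex a homotopy retract of $C^*_\YB$?
\end{question}

Eisermann \cite[\S8]{E08} asks for an extension to other set-theoretic solutions. For these the operators $L_{ab}$ still obey quadratic relations, but they need not be projections modulo $\m$.

\begin{question}
Which idempotents replace the $e_{ab}$ for a birack, and what grading do they impose on its deformations?
\end{question}

\end{document}
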